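\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Augmenting Graphs at the Cost of a Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a base graph, candidate edges with costs, and a budget, we ask which edges to buy so that the resulting graph is as well connected as possible. The natural relaxations of this problem are tractable, but the known general ways of rounding them lose either a factor of $\log n$ or $n$ times the largest edge cost. We show that one spanning tree can take the place of these losses.
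\begin{itemize}
\item Suppose that edges can be bought repeatedly, and that the cost of an edge is also its resistance. We round any fractional network $x$ to an integral one that dominates $x$ on \emph{every cut} and \emph{spectrally}. Its cost is $1+\eps$ times that of $x$, plus $\mathrm{poly}(1/\eps)$ times that of a minimum spanning tree. Hence every cut-covering problem with requirements at least $1$ and repeated edges has a constant integrality gap, and the gap tends to $1$ as the smallest requirement grows. We also obtain an approximation scheme for augmenting the algebraic connectivity under a cost budget.
\item Suppose that costs are uniform, each candidate can be bought once, and the base graph is connected and unweighted. For every $k$ and every candidate set, we find at most $k$ edges whose addition gives edge expansion within a factor of $O(\sqrt{\log n})$ of the optimum, or within $O(\log n)$ in almost-linear time.
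\end{itemize}
Our main tool is a \emph{light sparsifier}. This is a one-sided sparsifier whose edges have total length within a constant factor of a minimum spanning tree, and we show that it exists for all graphs and all edge lengths.
\end{abstract}

\section{Introduction}

Two quantities are commonly used to measure the worst bottleneck of a graph $G$ on $n$ vertices with weights $w$. One is the edge expansion $h(G)=\min_{0<|S|\le n/2} w(\delta(S))/|S|$, where $\delta(S)$ is the set of edges leaving $S$. The other is the algebraic connectivity $\lambda_2(L_G)$, the second smallest eigenvalue of the Laplacian~\cite{Fie73}. They govern how much traffic a network can carry, how fast a random walk mixes, and how quickly a consensus protocol converges. It is therefore natural to ask how far they can be improved by building a limited number of new links.

In this paper we study this question for a base graph $G=(V,E)$ and a candidate graph $W=(V,E_W)$ whose edges have costs. For unit costs and the objective $\lambda_2$, Ghosh and Boyd~\cite{GB06} gave an \textsf{SDP} relaxation, Kolla et al.~\cite{KMST10} rounded it by subgraph sparsification, and Manghiuc, Peng and Sun~\cite{MPS20} made this approach run in almost-linear time for a range of parameters. For general costs, two rounding theorems are available that do not depend on the objective. Karger's sampling theorem~\cite{Kar99} preserves all cuts of a fractional solution with minimum cut at least $1$, and multiplies the cost by $O(\log n)$. The theorem of Lau and Zhou~\cite{LZ20} preserves the Laplacian, and adds $O(n\ell_{\max}/\eps)$ to $1+\eps$ times the cost, where $\ell_{\max}$ is the largest edge cost. The evident lower bound on the price of rounding is only the cost of a spanning tree. We ask whether this is the truth.

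To state the result, let every $e\in E_W$ have a \emph{length} $\ell_e>0$. One copy of $e$ is a wire with cost $\ell_e$, capacity $1$ and resistance $\ell_e$. A \emph{network} is a vector $x\in\R_{\ge0}^{E_W}$. Its cost and its Laplacian are
\[
\ell(x)=\sum_e \ell_e x_e,\qquad L_x=\sum_e \frac{x_e}{\ell_e}\,b_eb_e^{\intercal},
\]
where $b_e$ is the signed incidence vector of $e$. We say that $y$ \emph{dominates} $x$ if
\[
y(\delta(S))\ge x(\delta(S))\ \text{ for all } S\subseteq V,\qquad\text{and}\qquad L_y\succeq L_x .
\]
Let $\mst(W)$ be the length of a minimum spanning forest of $W$. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $W$, $\ell$, a network $x$ and $\eps\in(0,1]$, finds an integral network $y\in\Z_{\ge0}^{E_W}$ that dominates $x$ and satisfies
\[
\ell(y)\le(1+\eps)\,\ell(x)+O\big(\eps^{-4}\log(2/\eps)\big)\cdot\mst(W).
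\]
\end{theorem}

We remark that the additive term is optimal for constant $\eps$: if $x$ is positive on every edge, then any integral $y$ dominating it contains a spanning forest. As the theorem preserves all cuts at once, it applies to requirements with no structure at all.

\begin{corollary}\label{cor:cover}
Let $f$ be any function on the sets $\emptyset\ne S\subsetneq V$, with minimum value $f_0\ge1$. Given a network $x$ with $x(\delta(S))\ge f(S)$ for all such $S$, we can find in polynomial time an integral network $y$ that satisfies the same constraints and has
\[
\ell(y)\le\Big(1+O\big((\ln(2f_0)/f_0)^{1/5}\big)\Big)\,\ell(x).
\]
In particular, the integrality gap is bounded by an absolute constant.
\end{corollary}

To our knowledge, the best previous factor for arbitrary $f$ is Karger's $1+O(\sqrt{\log n/f_0}+\log n/f_0)$ from 1994~\cite{Kar99}. Factors independent of $n$ were known for structured requirements, such as weakly supermodular ones~\cite{Jai01}. For uniform requirements they were known to tend to $1$, at a better rate than ours~\cite{KKOZ22,HKZ24}.

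We now return to augmentation. Let $G+y$ be the graph in which $y_e$ is added to the weight of each candidate $e$. Throughout the paper, $\alpha$ is the ratio of any polynomial-time approximation algorithm for the edge expansion of a weighted graph. One can take $\alpha=O(\sqrt{\log n})$~\cite{ARV09}, and our algorithms are randomised if that algorithm is.

\begin{theorem}\label{thm:budget}
Let $G$ be a weighted base graph and $B$ a budget. Let $\lambda_\star$ and $h_\star$ be the maxima of $\lambda_2(L_G+L_y)$ and $h(G+y)$ over the integral networks $y$ with $\ell(y)\le B$. There is a constant $C$ such that, for $\eps,\eta\in(0,1]$, each of the following is achieved in polynomial time by an integral $y$ with $\ell(y)\le B$:
\begin{itemize}
\item $\lambda_2(L_G+L_y)\ge(1-\eps)\lambda_\star$, if $B\ge C\eps^{-5}\log(2/\eps)\cdot\mst(W)$;
\item $\lambda_2(L_G+L_y)=\Omega(\eta^3)\cdot\lambda_\star$, if $B\ge(1+\eta)\,\mst(W)$;
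\item $h(G+y)=\Omega(\eta^2/\alpha)\cdot h_\star$, if $B\ge(1+\eta)\,\mst(W)$.
\end{itemize}
\end{theorem}

For comparison, the approximation scheme of \cite{LZ20} needs $B\ge15n\ell_{\max}/\eps^2$. If $G$ has no edges, then $B\ge\mst(W)$ is necessary for a positive optimum. In that case the last two statements cover every instance once the budget is relaxed by a factor of $1+\eta$.

Our last result concerns the setting that motivates \cite{MPS20}: unit costs, no repeated edges, and a budget $k$ that may be far below $n$. Here the guarantee for $\lambda_2$ in \cite{KMST10,MPS20} is $\Omega(\lambda_\star^2/\Delta)$, with $O(k)$ reweighted edges, where $\Delta$ is the maximum degree. We show that the expansion itself can be approximated with no polynomial loss and no extra edges.

\begin{theorem}\label{thm:unit}
Let $G=(V,E)$ be a connected unweighted graph, let $E_W$ be any set of candidate edges disjoint from $E$, and let $m=|E|+|E_W|$. For $k\ge1$, let $h_\star=\max\{h(G+F):F\subseteq E_W,\ |F|\le k\}$. We can find $F\subseteq E_W$ with $|F|\le k$ such that
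\begin{itemize}
\item $h(G+F)=\Omega(h_\star/\alpha)$, in polynomial time;
\item $h(G+F)=\Omega(h_\star/\log n)$ with constant probability, in $m^{1+o(1)}$ time.
\end{itemize}
If $G$ is disconnected, the same holds with $|F|\le2k$.
\end{theorem}

Two limitations should be stated. Theorem~\ref{thm:main} may buy several copies of an edge, and we avoid this only for unit costs and cuts. Moreover, we do not improve the approximation of $\lambda_2$ for unit costs and $k\ll n$. Both points are discussed in Section~\ref{sec:discussion}.

\subsection{Our techniques}

\paragraph*{Light sparsification.}
To prove Theorem~\ref{thm:main}, we move all the weight of $x$ onto a subgraph of total length $O_\eps(\mst(W))$ and then round up. Neither of the two standard ways of discarding edges achieves this. A spanner reroutes each edge along a short path, but a complete bipartite graph has no sparse spanner of stretch below $3$. A spectral sparsifier keeps $O(n)$ edges, but these may all be long.

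We use both, one length scale at a time. At scale $\sigma$ we cluster the vertices at radius $O(\eps\sigma)$, and sparsify the graph between the clusters. Done naively, this costs $O_\eps(\mst(W))$ at each scale and loses a logarithm. To avoid the loss, we maintain an auxiliary tree, the \emph{backbone}, which starts as a minimum spanning tree. An edge that runs nearly parallel to the backbone is rerouted and needs nothing new. Every cluster that meets any other edge allows us to shorten the backbone by $\Omega(\eps^2\sigma)$. Thus one tree pays for all the scales.

Charging clusters to a shrinking spanning tree is an idea from the construction of light spanners~\cite{CW16,BLW17,LS23}. There, the number of edges kept between clusters is controlled either by a large stretch or by the structure of the metric. Our observation is that domination allows a spectral sparsifier to play this role in every metric, at a loss of only $1+\eps$.

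\paragraph*{Subgraph sparsification for cuts.}
For unit costs, we use a spanning tree of the base graph to gather the endpoints of the fractional edges into $O(k)$ blocks of constant weight. We then sparsify the graph on the blocks. A cut that splits a block must cross the tree, and this pays for the error. Moving endpoints along a tree before sparsifying goes back to M\k{a}dry's $j$-trees~\cite{Mad10}. The fractional solution is found by a cut-matching game~\cite{KRV06,OSVV08} played with minimum-cost flows; the game was used for network design in \cite{AAZ10}.

\subsection{Other related work}

Maximising $\lambda_2$ by adding $k$ edges is NP-hard~\cite{Mos08}. When every non-edge is a candidate, Yalamanchili and Bhaskara~\cite{YB26} recently gave a constant-factor approximation with $O(k)$ edges. Linear-sized spectral sparsifiers are due to Batson, Spielman and Srivastava~\cite{BSS12}, and can be constructed in nearly-linear time~\cite{LS17,JRT24}. Mansour and Peleg~\cite{MP98} used light spanners to obtain a logarithmic approximation for network design with multicommodity flow requirements.

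\section{Preliminaries}

\subsection{Notation}

A \emph{link} is a pair of vertices together with a positive length, and need not be an edge of $W$. Cost, cuts, Laplacians and domination are defined for non-negative combinations of links exactly as for networks. Domination is transitive, and is preserved under sums and non-negative scaling. We identify a walk with the sum of its links, counted with multiplicity. For a subgraph $H$ of $W$, we write $d_H$ for its shortest-path metric and $\ell(H)$ for its total length.

A \emph{metric tree} $\Gamma$ is a finite tree whose edges are viewed as line segments, so that its points include the interior points of the edges. We write $d_\Gamma$ for its metric and $|\Gamma|$ for its total length.

\subsection{Useful facts}

\begin{lemma}\label{lem:path}
Let $e$ be a link between $u$ and $v$, and let $P$ be a walk from $u$ to $v$ of length at most $t\ell_e$, where $t\ge1$. Then $t\cdot P$ dominates $e$.
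\end{lemma}
\begin{proof}
Every cut separating $u$ from $v$ is crossed by $P$. For $z\in\R^V$, the Cauchy--Schwarz inequality gives
\[
(z_u-z_v)^2\le\Big(\sum_{g\in P}\ell_g\Big)\sum_{g\in P}\frac{(b_g^\intercal z)^2}{\ell_g}\le t\ell_e\cdot z^\intercal L_Pz. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mst}
If $x(\delta(S))\ge f_0>0$ for all $\emptyset\neq S\subsetneq V$, then $\mst(W)\le2\ell(x)/f_0$.
\end{lemma}
\begin{proof}
Let $\kappa(s)$ be the number of components formed by the edges of length at most $s$. By Kruskal's algorithm, $\mst(W)=\int_0^\infty(\kappa(s)-1)\,ds$. If $\kappa(s)\ge2$, then the edges longer than $s$ have total weight at least $\kappa(s)f_0/2$. Integrating over $s$ proves the claim.
\end{proof}

We also use the following known results.

\begin{theorem}[\cite{CHS16}, extending \cite{BSS12}]\label{thm:chs}
Given positive semidefinite $N\times N$ matrices $M_1,\dots,M_r$ with sum $M$, and $\eps\in(0,1)$, one can find in deterministic polynomial time $s\in\R^r_{\ge0}$ with $O(N/\eps^2)$ non-zero entries such that $M\preceq\sum_is_iM_i\preceq(1+\eps)M$.
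\end{theorem}

\begin{theorem}[\cite{LS17,JRT24}]\label{thm:fastbss}
There are a constant $C_0$ and a nearly-linear time algorithm that, given a weighted graph on $N$ vertices with Laplacian $L$, finds with probability at least $9/10$ a reweighted subgraph with at most $C_0(N-1)$ edges whose Laplacian $\widetilde L$ satisfies $L\preceq\widetilde L\preceq2L$.
\end{theorem}

\begin{theorem}[\cite{OSVV08}]\label{thm:game}
Let $N$ be even. There is a randomised strategy that proposes a bisection of $N$ points in each of $R=O(\log^2N)$ rounds, using nearly-linear time per round, with the following property. If each bisection is answered by any perfect matching across it, then with high probability the union of the matchings has edge expansion $\Omega(\log N)$.
\end{theorem}

\begin{theorem}[\cite{CKL22}]\label{thm:flow}
In a graph with $m$ arcs and polynomially bounded integral demands, capacities and costs, an integral minimum-cost flow can be found with high probability in $m^{1+o(1)}$ time.
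\end{theorem}

\section{A fast LP solver}

In this section we find a fractional solution with nearly optimal expansion. Let
\[
\mathcal P_k=\Big\{x\in[0,1]^{E_W}:\sum_ex_e\le k\Big\},\qquad \mathcal Q_B=\{x\in\R_{\ge0}^{E_W}:\ell(x)\le B\}.
\]
The condition $h(G+x)\ge\phi$ is a system of linear inequalities in $x$, one for each cut.

\begin{lemma}\label{lem:ellipsoid}
For $\mathcal P\in\{\mathcal P_k,\mathcal Q_B\}$, we can find in polynomial time $x\in\mathcal P$ with $h(G+x)\ge\frac1{2\alpha}\max_{x'\in\mathcal P}h(G+x')$.
\end{lemma}
\begin{proof}
For a power of two $\phi$, run the ellipsoid method~\cite{GLS88} on $\{x\in\mathcal P:h(G+x)\ge\phi\}$. At a query point $x\in\mathcal P$, compute an $\alpha$-approximate cut of $G+x$. If its expansion is below $\phi$, it gives a separating inequality. Otherwise $h(G+x)\ge\phi/\alpha$, and we stop. A run that never stops in this way certifies that the set is empty. The optimum has polynomial bit length, so polynomially many values of $\phi$ suffice. We output the point found for the largest $\phi$ at which we stop.
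\end{proof}

\begin{lemma}\label{lem:fastlp}
In the setting of Theorem~\ref{thm:unit}, with $G$ not necessarily connected, suppose that $h_\star>0$. Then with high probability we can find $x\in\mathcal P_k$ with $h(G+x)=\Omega(h_\star/\log n)$ in $m^{1+o(1)}$ time.
\end{lemma}
\begin{proof}
We have $2/n\le h_\star\le2m/n$, and we try every power of two $\phi\in[1/n,2m/n]$. Set $p=\max\{2,\phi\}$ and $q=p/\phi$, which are both integers. We play the game of Theorem~\ref{thm:game} on $N=pn=O(m)$ points, namely $p$ copies of each vertex.

Given a bisection, let $d(v)$ be the number of copies of $v$ on the first side minus the number on the second. We compute an integral minimum-cost flow with demands $d$, where each edge of $E\cup E_W$ has capacity $q$. A unit of flow costs $1$ on $E_W$ and $0$ on $E$. We reject $\phi$ if there is no flow of cost at most $qk$. Otherwise we decompose the flow into paths with dynamic trees~\cite{ST83}. Matching copies of the same vertex as far as possible, and the remaining copies along these paths, answers the bisection.

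A value $\phi\le h_\star$ is never rejected. Indeed, let $F_\star$ be optimal. Since $d(V)=0$, every $S\subseteq V$ satisfies
\[
|d(S)|\le p\min\{|S|,|V\setminus S|\}\le q\,|\delta_{G+F_\star}(S)|.
\]
By the max-flow min-cut theorem, $d$ can be routed within $G+F_\star$, and this costs at most $qk$.

Take the largest $\phi$ that is not rejected, so that $\phi\ge h_\star/2$. Let $f_1,\dots,f_R$ be its flows, and set $x_e=\frac1{qR}\sum_t|f_t(e)|$ for $e\in E_W$. Then $x\in\mathcal P_k$. If $|S|\le n/2$, then $\Omega(p|S|\log N)$ matching edges leave the copies of $S$, and the path of each of them crosses $\delta(S)$. Hence
\[
qR\,\big(|\delta_G(S)|+x(\delta(S))\big)=\Omega(p|S|\log N),
\]
which gives $h(G+x)=\Omega(\phi/\log n)$. The algorithm makes $O(\log^3n)$ calls to Theorem~\ref{thm:flow}.
\end{proof}

\section{Light sparsification}

Theorem~\ref{thm:main} will follow by rounding up the network given by the next theorem.

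\begin{theorem}\label{thm:light}
Given $W$, $\ell$, a network $x$ and $\eps\in(0,1]$, we can find in deterministic polynomial time a network $y$ that dominates $x$ and satisfies
\[
\ell(y)\le(1+\eps)\,\ell(x),\qquad \ell(\supp\,y)=O\big(\eps^{-4}\log(2/\eps)\big)\cdot\mst(W).
\]
\end{theorem}

We may treat the components of $W$ separately, so we assume that $W$ is connected, with minimum spanning tree $T$. We also assume that $\eps\le1/10$ is a power of two, and prove the theorem with $1+O(\eps)$ in place of $1+\eps$.

\subsection{Overview of our algorithm}

For a power of two $\sigma$, let $E_\sigma=\{e:\sigma/2<\ell_e\le\sigma\}$. We divide the scales $\sigma$ into $\log_2(2/\eps)$ groups according to the residue of $\log_2\sigma$, so that two scales in one group differ by a factor of at least $2/\eps$. Each group is handled by a separate \emph{pass}, and the output is the sum of the networks built by the passes.

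A pass maintains a subgraph $H$ of $W$, which only grows and which supports its output. It also maintains a metric tree $\Gamma$, the \emph{backbone}, and an \emph{anchor} $a(v)\in\Gamma$ for every vertex $v$. We call the backbone \emph{$r$-faithful} if
\[
d_H(u,v)\le d_\Gamma(a(u),a(v))+r\qquad\text{for all }u,v\in V.
\]
The backbone need not be a subgraph of $W$. It serves to certify short paths in $H$, and its length is our potential function.

In a rooted metric tree, we call a point \emph{special} if it is the root, a leaf or a branch point. The special points cut the tree into paths, which we call \emph{threads}. A tree with $b$ leaves other than the root has at most $2b$ threads.

\subsection{Description of our algorithm}

Let $t=1+20\eps$. A pass starts with $H=T$, $\Gamma=T$, $a(v)=v$ and $y=0$. It then performs the following iteration for each of its non-empty classes $E_\sigma$, in increasing order of $\sigma$. All shortest paths are taken in $H$ as it is at the start of the iteration.

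\begin{enumerate}
\item \textbf{Prune.} Root $\Gamma$ at any point. Keep the root and all points that have a descendant at distance at least $\eps\sigma$, and delete the rest. Move every anchor to the nearest remaining point. Call the resulting tree $\Gamma_1$.

\item \textbf{Reroute.} Call $e=uv\in E_\sigma$ \emph{flat} if $d_{\Gamma_1}(a(u),a(v))\le\ell_e+5\eps\sigma$, and \emph{bent} otherwise. For every flat $e$, add $t\,x_e\cdot P_e$ to $y$, where $P_e$ is a shortest $u$--$v$ path.

\item \textbf{Cluster.} Among the endpoints of the bent edges, choose a maximal set $Z$ of \emph{centres} whose anchors are pairwise more than $\eps\sigma$ apart. Assign to each endpoint $u$ a centre $c(u)$ whose anchor is within $\eps\sigma$ of $a(u)$. Let $P_u$ be a shortest path from $u$ to $c(u)$. For a bent edge $e=uv$, let $\hat e$ be the link of length $\ell_e$ between $c(u)$ and $c(v)$.

\item \textbf{Sparsify.} Apply Theorem~\ref{thm:chs} to the block-diagonal matrices
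\[
M_e=x_e\cdot\mathrm{Diag}\big(b_{\hat e}b_{\hat e}^\intercal,\ b_{\hat e}b_{\hat e}^\intercal/\ell_e,\ \ell_e\big),\qquad e\text{ bent},
\]
which have dimension $2|Z|+1$, and let $s$ be the result. Add to $H$ the edges with $s_e>0$. For every bent $e=uv$, add to $y$ the network
\[
t\,x_e\cdot(P_u+P_v)+t^2s_ex_e\cdot(P_u+e+P_v).
\]

\item \textbf{Select.} Call a centre $z$ \emph{regular} if $a(z)$ is more than $2\sigma$ away from every special point of $\Gamma_1$. The closed ball $I_z$ of radius $2\sigma$ around $a(z)$ is then an interval in the interior of a thread. For each centre $z$, fix a bent edge $e_z=zz'$. Choose, by Lemma~\ref{lem:select} below, a set $Z^*$ of regular centres such that
\begin{equation}\label{eq:indep}
I_z\cap I_w=\emptyset\quad\text{and}\quad a(z')\notin I_w\qquad\text{for all distinct }z,w\in Z^*.
\end{equation}

\item \textbf{Shorten.} For each $z\in Z^*$ in turn, do the following.
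\begin{itemize}
\item Let $J_z$ be the initial part, of length $\ell_{e_z}+5\eps\sigma$, of the path from $a(z)$ to $a(z')$ in the current tree. Delete the interior of $J_z$.
\item Join $a(z)$ to $a(z')$ by a new segment of length $\ell_{e_z}+4\eps\sigma$, and add $e_z$ to $H$.
\end{itemize}
Finally, move every anchor that lay in the interior of some $J_z$ to $a(z)$. The resulting tree $\Gamma_2$ is the new backbone.
\end{enumerate}

\section{Analysis of the light sparsification algorithm}

We first show that an iteration is well defined and keeps the backbone faithful. We then bound the length of $H$, and finally compare $y$ with $x$.

\subsection{Analysis within each iteration}

Fix an iteration with scale $\sigma$. Let $b$ be the number of leaves of $\Gamma_1$ other than the root.

\begin{lemma}\label{lem:prune}
Step~1 moves every anchor by at most $\eps\sigma$, and $|\Gamma|-|\Gamma_1|\ge b\,\eps\sigma$.
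\end{lemma}
\begin{proof}
The points kept form a closed set that contains the ancestors of its points, so $\Gamma_1$ is a subtree. Let $p$ be a deleted point and $p'$ its lowest remaining ancestor. Every point strictly between $p'$ and $p$ is deleted, and so is within $\eps\sigma$ of its descendant $p$. Hence $d_\Gamma(p,p')\le\eps\sigma$. Below each of the $b$ leaves there was a path of length $\eps\sigma$. These paths are disjoint, and all of them are deleted.
\end{proof}

\begin{lemma}\label{lem:select}
We can find a set $Z^*$ of regular centres that satisfies \eqref{eq:indep} and
\[
|Z|\le\frac{10\,b+15\,|Z^*|}{\eps}.
\]
\end{lemma}
\begin{proof}
If $b=0$, then $\Gamma_1$ is a single point and $Z=\emptyset$. Otherwise, the anchor of an irregular centre is within $2\sigma$ of an end of a thread containing it. Anchors of centres are more than $\eps\sigma$ apart, so each thread accounts for at most $2(2/\eps+1)\le5/\eps$ irregular centres. There are therefore at most $10b/\eps$ of them.

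Scan each thread from one end. Take the first regular centre, skip those whose anchors lie within the next $4\sigma$, and repeat. At most $4/\eps$ centres are skipped each time. We obtain a set $Z_1$ that contains at least an $\eps/5$ fraction of the regular centres and whose intervals $I_z$ are disjoint.

Form a directed graph on $Z_1$ with an arc from $z$ to $w\ne z$ whenever $a(z')\in I_w$. The intervals are disjoint, so every out-degree is at most $1$. Every subgraph then has a vertex of total degree at most $2$, and the graph can be $3$-coloured greedily. Let $Z^*$ be the largest colour class. It satisfies \eqref{eq:indep}, and the number of regular centres is at most $15|Z^*|/\eps$.
\end{proof}

\begin{lemma}\label{lem:shorten}
Step~6 is well defined, and $J_z\subseteq I_z$ for every $z\in Z^*$. Moreover, $\Gamma_2$ is a tree with $|\Gamma_2|=|\Gamma_1|-|Z^*|\,\eps\sigma$.
\end{lemma}
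\begin{proof}
We argue by induction over the centres processed. Consider the moment at which $z$ is processed. The earlier deletions took place in intervals $I_w$ with $w\ne z$, and the earlier segments were attached at the points $a(w)$ and $a(w')$. By \eqref{eq:indep}, the interval $I_z$ is intact, nothing has been attached to it, and $a(z')$ is still in the tree.

Note that $\ell_{e_z}+5\eps\sigma\le3\sigma/2$. If $a(z')\notin I_z$, then the path from $a(z)$ to $a(z')$ begins with a whole half of $I_z$, which has length $2\sigma$. If $a(z')\in I_z$, then this path is a subinterval of $I_z$, and it is longer than $\ell_{e_z}+5\eps\sigma$ because $e_z$ is bent. In both cases $J_z$ exists, lies in $I_z$, and has no branch point in its interior.

Deleting the interior of $J_z$ therefore leaves exactly two components, one containing $a(z)$ and the other containing $a(z')$. The new segment joins them into a tree, and it is shorter than $J_z$ by $\eps\sigma$.
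\end{proof}

\begin{lemma}\label{lem:faithful}
In every iteration, the backbone is $2\eps\sigma$-faithful at the start, $4\eps\sigma$-faithful after Step~1, and $4\sigma$-faithful at the end.
\end{lemma}
\begin{proof}
The initial backbone is $0$-faithful. The scale $\sigma'$ that follows $\sigma$ in a pass satisfies $4\sigma\le2\eps\sigma'$. So the third claim for one iteration implies the first claim for the next. The first claim implies the second by Lemma~\ref{lem:prune}. It remains to deduce the third claim from the second.

Write $a$ for the anchors after Step~1 and $a_2$ for the anchors after Step~6. By Lemma~\ref{lem:shorten}, the point $a_2(v)$ lies in $\Gamma_1$, within distance $3\sigma/2$ of $a(v)$.

Fix $u,v\in V$, and consider the path from $a_2(u)$ to $a_2(v)$ in $\Gamma_2$. Suppose that it uses $j$ new segments, corresponding to the edges $u_1v_1,\dots,u_jv_j$ in this order and direction. These edges now belong to $H$. The rest of the path consists of $j+1$ pieces inside $\Gamma_1$, of total length $D$, say. Put $v_0=u$ and $u_{j+1}=v$. The pieces join $a(v_i)$ to $a(u_{i+1})$ for $0\le i\le j$, except that the first starts at $a_2(u)$ and the last ends at $a_2(v)$. Hence
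\[
\sum_{i=0}^jd_{\Gamma_1}(a(v_i),a(u_{i+1}))\le D+3\sigma.
\]
Applying the second claim to each pair $v_i,u_{i+1}$ gives
\begin{align*}
d_H(u,v)&\le D+3\sigma+(j+1)\,4\eps\sigma+\sum_{i=1}^j\ell_{u_iv_i}\\
&=\Big(D+\sum_{i=1}^j(\ell_{u_iv_i}+4\eps\sigma)\Big)+3\sigma+4\eps\sigma
\ \le\ d_{\Gamma_2}(a_2(u),a_2(v))+4\sigma. \qedhere
\end{align*}
\end{proof}

\subsection{On the total length of the chosen edges}

\begin{lemma}\label{lem:length}
At the end of a pass, $\ell(H)=O(\eps^{-4})\cdot\mst(W)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:prune}, \ref{lem:select} and~\ref{lem:shorten}, an iteration with scale $\sigma$ shortens the backbone by at least
\[
(b+|Z^*|)\,\eps\sigma\ \ge\ \frac{\eps^2}{15}\cdot\sigma|Z|.
\]
The backbone starts with length $\mst(W)$. Hence the sum of $\sigma|Z|$ over the iterations of the pass is at most $15\,\mst(W)/\eps^2$. Steps~4 and~6 add $O(|Z|/\eps^2)$ edges to $H$, each of length at most $\sigma$, and the claim follows.
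\end{proof}

\subsection{Approximation guarantee}

\begin{lemma}\label{lem:dominate}
The network added to $y$ in the iteration with scale $\sigma$ is supported on $H$ and dominates the restriction of $x$ to $E_\sigma$. Its cost is at most $(1+O(\eps))\sum_{e\in E_\sigma}\ell_ex_e$.
\end{lemma}
\begin{proof}
The claim about the support is immediate from Steps~2 and~4. Below we use that $\Gamma_1$ is $4\eps\sigma$-faithful, and that $\sigma<2\ell_e$ for $e\in E_\sigma$.

If $e$ is flat, then $\ell(P_e)\le\ell_e+9\eps\sigma\le t\ell_e$. By Lemma~\ref{lem:path}, the network $tx_e\cdot P_e$ dominates $x_e\cdot e$, and it costs at most $t^2\ell_ex_e$.

Now let $e=uv$ be bent. The paths $P_u$ and $P_v$ have length at most $5\eps\sigma$ each, and so at most $20\eps\ell_e$ together. Thus $P_u+\hat e+P_v$ is a walk between the ends of $e$, and $P_u+e+P_v$ is a walk between the ends of $\hat e$. Both have length at most $t\ell_e$. With all sums taken over the bent edges, we have:
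\begin{itemize}
\item $\sum_ex_e\cdot e$ is dominated by $\sum_etx_e\cdot(P_u+P_v)+\sum_etx_e\cdot\hat e$, by Lemma~\ref{lem:path}.
\item $\sum_ex_e\cdot\hat e$ is dominated by $\sum_es_ex_e\cdot\hat e$. For cuts, this is the first block of $\sum_eM_e\preceq\sum_es_eM_e$ evaluated at indicator vectors. For Laplacians, it is the second block.
\item $\hat e$ is dominated by $t\cdot(P_u+e+P_v)$, by Lemma~\ref{lem:path}.
\end{itemize}
Combining these shows that the network added in Step~4 dominates $\sum_ex_e\cdot e$. The third block gives $\sum_es_ex_e\ell_e\le(1+\eps)\sum_ex_e\ell_e$. So the cost of this network is at most $\big(20\eps t+t^3(1+\eps)\big)\sum_ex_e\ell_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:light}}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Every edge belongs to exactly one class $E_\sigma$. Summing Lemma~\ref{lem:dominate} over all iterations of all passes shows that $y$ dominates $x$ and that $\ell(y)\le(1+O(\eps))\ell(x)$. Summing Lemma~\ref{lem:length} over the $\log_2(2/\eps)$ passes bounds the length of the support.

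There are at most $|E_W|$ iterations, and each adds $O(n)$ nodes to the backbone. All distances between its nodes and anchors are integer combinations of the lengths $\ell_e$ and the numbers $\eps\sigma$, and are at most $\mst(W)$. They therefore have polynomial bit length, and the algorithm runs in polynomial time.
\end{proof}

\section{Subgraph sparsification for cuts}

We now turn to unit costs, where the additive term can be avoided by using a spanning tree that is already present. In contrast to spectral subgraph sparsification~\cite{KMST10,MPS20}, the guarantee does not depend on any eigenvalue.

\begin{theorem}\label{thm:subgraph}
There is a constant $C_1$ with the following property. Given any spanning tree $T$ on $V$ and any $x\in\mathcal P_k$, we can find $F\subseteq E_W$ with $|F|\le k$ such that
\[
x(\delta(S))\le C_1\big(|\delta_F(S)|+|\delta_T(S)|\big)\qquad\text{for all }S\subseteq V.
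\]
The algorithm runs in nearly-linear time and succeeds with probability at least $9/10$. It can be made deterministic in polynomial time.
\end{theorem}
\begin{proof}
Let $K=2C_0$, with $C_0$ as in Theorem~\ref{thm:fastbss}. Place a token of weight $x_e$ at each endpoint of each $e\in E_W$. Order the tokens by the first visit to their vertices in an Euler tour of $T$, and cut this sequence greedily into consecutive \emph{blocks}. Every block has weight at most $K+1$, and all but the last have weight at least $K$. The number $N$ of blocks satisfies $N-1\le2k/K$.

Let $Q$ be the multigraph on the blocks in which each $e$ has weight $x_e$ and joins the blocks of its two tokens. Loops are dropped. We sparsify $Q$ by Theorem~\ref{thm:fastbss}, or deterministically by Theorem~\ref{thm:chs}, merging parallel edges and keeping one representative of each. Let $y$ be the new weights and $F$ their support. Then $|F|\le C_0(N-1)\le k$. Every block has $y$-degree at most $2(K+1)$, and in particular $y_e\le2(K+1)$.

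Fix $S\subseteq V$. Call a block \emph{split} if it has tokens on both sides of $S$, and let $s$ be the number of split blocks. A split block has two consecutive tokens on different sides, and the tour crosses $\delta_T(S)$ between them. These parts of the tour are disjoint for different blocks, so $s\le2|\delta_T(S)|$.

Let $U$ be the set of blocks whose tokens all lie in $S$. An edge with no token in a split block crosses $S$ if and only if it crosses $U$ in $Q$. Therefore
\begin{align*}
x(\delta(S))&\le x(\delta_Q(U))+(K+1)s\ \le\ y(\delta_Q(U))+(K+1)s\\
&\le y(\delta(S))+3(K+1)s\ \le\ 6(K+1)\big(|\delta_F(S)|+|\delta_T(S)|\big). \qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y$ from Theorem~\ref{thm:light}, and round every entry up. This preserves domination, and increases the cost by at most $\ell(\supp\,y)$.
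\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
By Lemma~\ref{lem:mst}, the network given by Theorem~\ref{thm:main} costs at most $\big(1+\eps+O(\eps^{-4}\log(2/\eps)/f_0)\big)\ell(x)$. Choose $\eps=(\ln(2f_0)/f_0)^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Maximising $\lambda_2(L_G+L_x)$ over $\mathcal Q_B$ is an \textsf{SDP} whose value is at least $\lambda_\star$. We solve it to relative accuracy $\eps/4$ in polynomial time. For the first statement, apply Theorem~\ref{thm:main} to $(1-\eps/2)x$ with parameter $\eps/4$. If $C$ is large enough, the resulting network costs at most $(1+\eps/4)(1-\eps/2)B+\eps B/4\le B$. Its algebraic connectivity is at least $(1-\eps/2)(1-\eps/4)\lambda_\star\ge(1-\eps)\lambda_\star$.

For the other two statements we use a rescaling trick from light spanners~\cite{BFN16}. Let $x\in\mathcal Q_B$ be the \textsf{SDP} solution or the solution from Lemma~\ref{lem:ellipsoid}, respectively. Let $T$ be a minimum spanning forest, and let $C_2\ge1$ be the factor multiplying $\mst(W)$ in Theorem~\ref{thm:light} when $\eps=1$. Set $\beta=\eta/(4C_2)$. Define $\ell'_e=\beta\ell_e$ for $e\in T$, and $\ell'_e=\ell_e$ otherwise.

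Apply Theorem~\ref{thm:light} to $x$ with the lengths $\ell'$ and $\eps=1$, and write $L'$ for Laplacians with respect to $\ell'$. The resulting network $y$ dominates $x$ on every cut, and satisfies
\[
L_y\succeq\beta L'_y\succeq\beta L'_x\succeq\beta L_x,\qquad \ell(y)\le\frac{2B}\beta,\qquad \ell(\supp\,y)\le(1+C_2\beta)\,\mst(W).
\]
We output $\lceil\theta y\rceil$, where $\theta=\eta\beta/8$. Since $\mst(W)\le B/(1+\eta)\le(1-\eta/2)B$, its cost is at most
\[
(1-\eta/2)B+\eta B/4+\eta B/4=B.
\]
Its cuts are at least $\theta=\Omega(\eta^2)$ times those of $x$. Its Laplacian is at least $\theta\beta L_x$, and $\theta\beta=\Omega(\eta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Find $x\in\mathcal P_k$ by Lemma~\ref{lem:ellipsoid} or Lemma~\ref{lem:fastlp}. If $G$ is connected, apply Theorem~\ref{thm:subgraph} with a spanning tree of $G$. For every $S$ we get
\[
|\delta_G(S)|+x(\delta(S))\le(1+C_1)\,|\delta_{G+F}(S)|,
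\]
and so $h(G+F)\ge h(G+x)/(1+C_1)$.

If $G$ is disconnected, we may assume that $h_\star>0$. Then $G+W$ has a spanning tree $T$ with at most $k$ candidate edges, and one is found by extending a spanning forest of $G$. We apply Theorem~\ref{thm:subgraph} with this tree, and add its candidate edges to $F$. The same inequality holds with $2C_1$ in place of $C_1$.
\end{proof}

\subsection{Further discussion}\label{sec:discussion}

The theorem of Lau and Zhou is stronger than Theorem~\ref{thm:main} in two respects: conductances may be unrelated to costs, and no edge is repeated. The first of these is incompatible with an additive term of $\mst(W)$. Give every edge unit conductance, and take a path of $n$ edges of cost $1$ together with a chord of cost $n^{5/4}$ between its ends. Let $x$ be $1$ on the path and $n^{-1/2}$ on the chord, so that its cost is at most $2n$. An integral network $y$ whose Laplacian dominates that of $x$ has effective resistance at most $\sqrt n$ between the two ends. It must therefore buy the chord, or have $\sum_e1/y_e\le\sqrt n$ and hence $\sum_ey_e\ge n^{3/2}$ on the path. Either way it costs at least $n^{5/4}$. This example does not affect cuts, which do not involve conductances.

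Similarly, Theorem~\ref{thm:subgraph} has no spectral analogue. When the base graph is a path, the \textsf{SDP} of Ghosh and Boyd has integrality gap $\Omega(n/k)$, even if $O(k)$ edges may be added~\cite{YB26}.

The main question left open is whether Theorems~\ref{thm:main} and~\ref{thm:subgraph} have a common generalisation for cuts. Given a spanning tree $T$, a vector $x\in[0,1]^{E_W}$ and arbitrary costs, is there always a set $F$ of cost $O(\ell(x))$ with $x(\delta(S))=O(|\delta_F(S)|+|\delta_T(S)|)$ for every $S$?

\end{document}
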